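\documentclass[11pt,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\p}{\partial}
\newcommand{\g}{\mathfrak g}
\newcommand{\KK}{\mathbb K}
\newcommand{\CC}{\mathbb C}
\newcommand{\Eop}{{\sf E}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\End}{End}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
{\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{note}{Note}}

\begin{document}

\par\noindent {\LARGE\bf
Lax Pairs and Conservation Laws\\ of Scalar Evolution Equations\par}

{\vspace{5mm}\par\noindent\hspace*{8mm}\parbox{0.87\textwidth}{\small
We prove that a $(1+1)$-dimensional scalar evolution equation of order at least two that possesses a Lax pair
has local conservation laws of arbitrarily high order and a rational recursion operator.
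Here a Lax pair is an irreducible zero-curvature representation with values in a simple Lie algebra and with a nonremovable parameter.
Moreover, the Lax pair is unique, takes values in $\mathfrak{sl}_2$ or $\mathfrak{sl}_3$
and depends algebraically on a single spectral parameter.
The form of the equation and the order of the Lax pair are not restricted, and the parameters may be formal.
Hence the results also apply to infinite towers of potential systems with matrix potentials.
The main new tool is an isoperimetric estimate for the Lie algebra generated by the characteristic of the Lax pair and its covariant derivatives.
}\par\vspace{4mm}}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Kunzinger and Popovych~\cite{KP} studied the conservation laws that a system of differential equations acquires
when potentials, or the pseudo-potentials of a general covering, are adjoined to it.
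They addressed the question whether a given nonlocal conservation law is really new.
Behind this lies a wider question: which equations have an unlimited supply of nonlocal variables?
Among the diffusion--convection equations treated in~\cite{KP}, only the linearizable ones have infinitely many purely potential conservation laws,
and in general such a supply is expected to signal integrability.

In the present paper we confirm this expectation for arbitrary scalar evolution equations
\begin{equation}\label{EqEvol}
u_t=F(t,x,u_0,u_1,\dots,u_n),\qquad u_k=\p^ku/\p x^k,\quad n\geqslant2,\quad F_{u_n}\ne0,
\end{equation}
and for the principal source of nonlocal variables, the linear coverings
\begin{equation}\label{EqCovering}
\Psi_x=A\Psi,\qquad \Psi_t=B\Psi
\end{equation}
that depend on parameters~\cite{WE}.
Expanding $\Psi$ in powers of a parameter turns~\eqref{EqCovering} into an infinite tower of potential systems, as in~\cite{LP}.
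Some nondegeneracy has to be required, since a single conservation law already yields a covering with a parameter, cf.~\cite{CN}.
We speak of a \emph{Lax pair} if $A$ and~$B$ take values in a simple Lie algebra,
the pair is irreducible and its parameters cannot be removed by a gauge transformation (Definition~\ref{DefLax}).
The matrices may depend on~$t$, $x$ and derivatives of~$u$ up to any finite order.
They may depend, analytically or only formally, on any finite number of parameters.

The existence of a Lax pair is one of the two working definitions of integrability.
The other one, on which the known classifications rest, asks for higher local conservation laws or symmetries
and is tested by means of a formal symmetry~\cite{MS,MSS}.
Theorems~\ref{ThCurve}--\ref{ThUnique} below show that the first definition implies the second and describe the Lax pairs that can occur.
We collect them in one statement.

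\begin{theorem}\label{ThMain}
Let equation~\eqref{EqEvol} possess a Lax pair with values in a simple complex Lie algebra~$\g$. Then

1) either $\g=\mathfrak{sl}_2$ and $n$ is odd, or $\g=\mathfrak{sl}_3$ and $n\equiv\pm1\bmod6$;

2) the pair is gauge equivalent to one that depends algebraically on a single constant parameter,
and its gauge invariants are rational functions on a complex projective curve~$\Sigma$;

3) the equation has local conservation laws with characteristics of arbitrarily high order;

4) the field $\CC(\Sigma)$ is realized by rational recursion operators of the equation,
among which there is one of order~$2$ if $\g=\mathfrak{sl}_2$ and one of order~$6$ if $\g=\mathfrak{sl}_3$;

5) any other Lax pair of the equation has the same algebra and an isomorphic curve,
and the two pairs are gauge equivalent once the curves are identified.
\end{theorem}

In particular, \emph{an equation whose local conservation laws have bounded order, or which has no formal symmetry,
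admits no Lax pair of any size and any order}.

The closest earlier results known to us are the following.
For Lax operators with a prescribed rational dependence on the parameter,
conservation laws are obtained by formal diagonalization~\cite{DS}, and recursion operators were derived in~\cite{GKS,Sak2}.
The characteristic of a zero-curvature representation is due to Marvan~\cite{Mar1} and Sakovich~\cite{Sak1}.
The latter also introduced the cyclic basis used below and pointed out in~\cite{Sak2} that it is unclear which Lax pairs force integrability.
Marvan~\cite{Mar2} proved the special case $n=2$, $\g=\mathfrak{sl}_2$ of item~1.
Igonin and Manno~\cite{IM1,IM2} constructed Lie algebras whose representations classify the zero-curvature representations of~\eqref{EqEvol}
and used them to exclude Lax pairs for particular classes of equations.
The orders in item~1 agree with those found by Sanders and Wang~\cite{SW} for homogeneous polynomial equations with higher symmetries.
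An instance of item~4 was found by Demskoi and Sokolov~\cite{DemS} for the Krichever--Novikov equation.

The main difficulty is that an analytic or formal parameter has no point at infinity at which one could diagonalize.
We obtain such a point by proving that the gauge invariants form a field of transcendence degree one.
We do not prove a converse of Theorem~\ref{ThMain}, we do not assert the existence of local higher symmetries, and we do not treat systems.

The plan of the paper is this.
Definitions are given in Section~\ref{SecBasic}.
In Section~\ref{SecLin} we show that the Lie algebra generated by the characteristic has rank one over the ring of differential operators.
Section~\ref{SecIso} contains the isoperimetric estimate.
We then study the gauge invariants (Section~\ref{SecField}), the spectral curve (Section~\ref{SecCurve}),
conservation laws and recursion operators (Section~\ref{SecCL}) and uniqueness (Section~\ref{SecUnique}).
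Reducible coverings and towers of potential systems are the subject of Section~\ref{SecTowers}, and the last section gives examples.

\section{Basic properties of zero-curvature representations}\label{SecBasic}

We work locally in the complex analytic category.
Let $K$ be the algebraic closure of the field of germs, at a fixed point, of meromorphic functions
depending on finitely many of the variables $t,x,u_0,u_1,\dots$.
Any finite set of elements of~$K$ is represented by analytic differential functions on a common open set.
We assume $F\in K$ and put $a=F_{u_n}$, $\p_k=\p/\p u_k$ and $\p_{-1}=0$.

A \emph{jet field} is an extension of~$K$ to which $\p_t$, $\p_x$ and the $\p_k$ are extended as commuting derivations
so that each element is annihilated by almost all~$\p_k$.
Algebraic extensions of jet fields are jet fields.
On a jet field the total derivatives
\[
D=\p_x+\sum_ku_{k+1}\p_k,\qquad D_t=\p_t+\sum_k(D^kF)\p_k
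\]
commute, and $[\p_k,D]=\p_{k-1}$. Hence $Df=0$ implies $\p_kf=0$ for all~$k$.

For parameters $\lambda=(\lambda_1,\dots,\lambda_l)$, let $K_\lambda$ be the jet field of those series in
$K((\lambda_1))\cdots((\lambda_l))$ that are annihilated by almost all~$\p_k$, the derivations acting on coefficients.
It contains the Taylor series in~$\lambda$ of the differential functions that depend analytically on~$\lambda$.
The elements annihilated by $D$ and~$D_t$ are the series with complex coefficients. We call them \emph{constants}.

A local conservation law is given by $\rho,\sigma\in K$ with $D_t\rho=D\sigma$.
Its characteristic $\Eop\rho=\sum_k(-D)^k\p_k\rho$ does not depend on the choice of the conserved vector~\cite{Olver}.

The ring $K[D]$ of differential operators is contained in the skew field $K((D^{-1}))$ of pseudo-differential series.
Any two nonzero differential operators have a nonzero common left multiple,
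and the \emph{rational} operators $P^{-1}Q$ form a skew subfield, closed under the formal adjoint~$\dag$.
We write $f_*=\sum_k(\p_kf)D^k$ and $L=F_*$.
A solution $R\in K((D^{-1}))$ of
\begin{equation}\label{EqRec}
D_t(R)=[L,R]
\end{equation}
is a \emph{formal symmetry} if its order is nonzero~\cite{MSS}, and a \emph{rational recursion operator} if it is rational.

Let $\g$ be a finite-dimensional complex Lie algebra, $\KK$ a jet field and $\g_\KK=\g\otimes\KK$.

\begin{definition}
A \emph{zero-curvature representation} (ZCR) of~\eqref{EqEvol} over~$\KK$ is a pair $A,B\in\g_\KK$ with $D_tA-DB+[A,B]=0$.
Its \emph{covariant derivatives} are the commuting operators $\nabla=D-\ad A$ and $\nabla_t=D_t-\ad B$.
Its \emph{characteristic} is $C=\sum_k(-\nabla)^k\p_kA$. We put $C_j=\nabla^jC$.
\end{definition}

If $\g$ is simple, all its derivations are inner.
A ZCR is then the same as a pair of commuting derivations of the Lie ring~$\g_\KK$
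that satisfy the Leibniz rule with respect to $D$ and~$D_t$.
Two such ZCRs are \emph{gauge equivalent} if their covariant derivatives are intertwined
by an automorphism of~$\g$ over the algebraic closure of~$\KK$.

\begin{definition}\label{DefLax}
A ZCR over $\KK=K_\lambda$ with values in a simple algebra~$\g$ is \emph{irreducible} if the $C_j$ span $\g_\KK$ over~$\KK$.
It is a \emph{Lax pair} if it is irreducible and is not gauge equivalent to a ZCR over~$K$, i.e., to one without parameters.
\end{definition}

We need the gauge covariance of the characteristic~\cite{Mar1,Sak1} in the following form.

\begin{lemma}\label{LemCov}
Let an operator~$\nabla$ on a finite-dimensional space over a jet field have the form $D-\mathbf A$ in some basis.
The endomorphism~$\chi$ with the matrix $\sum_k(\ad\mathbf A-D)^k\p_k\mathbf A$ does not depend on the basis.
It preserves all $\nabla$-invariant subspaces and induces the corresponding endomorphism of each invariant subquotient.
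For the space~$\g_\KK$ of a ZCR we have $\chi=\ad C$.
\end{lemma}

\begin{proof}
A change of basis gives $\mathbf A'=g\mathbf Ag^{-1}+(Dg)g^{-1}$. With $g_k=g^{-1}\p_kg$ we find
\[
g^{-1}(\p_k\mathbf A')g=\p_k\mathbf A+(D-\ad\mathbf A)g_k+g_{k-1}.
\]
The contributions of the last two terms cancel in the finite sum defining~$\chi$.
The other assertions follow by using a basis adapted to the subspaces and a basis of~$\g$, respectively.
\end{proof}

Since $\ad C_{j+1}=[\nabla,\ad C_j]$, every $\nabla$-invariant $\KK$-subspace of~$\g_\KK$ is invariant under all $\ad C_j$.
The span of the~$C_j$ is invariant under~$\nabla$ and, by~\eqref{EqCosym} below, under~$\nabla_t$.
So irreducibility means exactly that $C\ne0$ and that the adjoint form of~\eqref{EqCovering} has no proper nonzero subsystem.

\section{Linearization of characteristics}\label{SecLin}

In this section $\g$ need not be simple.
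We make $\g_\KK$ a left $K[D]$-module by letting $D$ act as~$\nabla$, and we put $N=K[D]C$.
Submodules are always understood over $K[D]$.
An element~$X$ is a \emph{torsion element} if $PX=0$ for some nonzero $P\in K[D]$.

The series $\sum_{k\leqslant k_0}X_kD^k$ with $X_k\in\g_\KK$ form a bimodule over $K((D^{-1}))$ under the usual rules
\[
D^i\circ X=\sum_{j\geqslant0}\binom ij(\nabla^jX)D^{i-j},\qquad
XD^i\circ f=\sum_{j\geqslant0}\binom ij(D^jf)XD^{i-j}.
\]
The operator~$\nabla_t$ and brackets with elements of~$\g_\KK$ are applied to such series coefficientwise.
Put $X_*=\sum_k(\p_kX)D^k$ and $\theta=D^{-1}\circ A_*$, and define the \emph{covariant linearization} of $X\in\g_\KK$ by
\[
\delta X=X_*-[\theta,X].
\]

\begin{lemma}\label{LemDelta}
The characteristic satisfies the equation
\begin{equation}\label{EqCosym}
\nabla_tC+L^\dag C=0.
\end{equation}
For $j\geqslant0$ the coefficient of $D^{-1-j}$ in $\delta X$ is $(-1)^{j+1}[C_j,X]$. For $f\in K$,
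\[
\delta(fX)=f\,\delta X+Xf_*,\quad \delta(\nabla X)=D\circ\delta X,\quad
\delta(\nabla_tX)=\nabla_t(\delta X)+\delta X\circ L.
\]
\end{lemma}

\begin{proof}
The standard rules for Fr\'echet derivatives give
\[
(\nabla X)_*=D\circ X_*-[A_*,X],\qquad (\nabla_tX)_*=\nabla_t(X_*)+X_*\circ L-[B_*,X],
\]
and the Fr\'echet derivative of the zero-curvature condition is
\begin{equation}\label{EqLinZC}
\nabla_t(A_*)+A_*\circ L=D\circ B_*.
\end{equation}
Any differential operator $\sum_kX_kD^k$ is uniquely written as $D\circ Y+X$,
where $Y$ is a differential operator and the remainder is $X=\sum_k(-\nabla)^kX_k$.
The remainder of~$A_*$ is~$C$, and taking remainders in~\eqref{EqLinZC} yields~\eqref{EqCosym}.
The negative part of~$\theta$ is therefore $D^{-1}\circ C=\sum_j(-1)^jC_jD^{-1-j}$, which gives the second assertion.
The rule for $\delta(fX)$ is clear.
The other two follow from $D\circ[\theta,X]=[A_*,X]+[\theta,\nabla X]$
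and from the form $\nabla_t\theta+\theta\circ L=B_*$ of~\eqref{EqLinZC}.
\end{proof}

Equation~\eqref{EqCosym} is due to Marvan~\cite{Mar1}. We will exploit its linearization. Put
\[
\Gamma=\delta C=\sum_i\Gamma_iD^i,\qquad G_j=[C,C_j]=(-1)^j\Gamma_{-1-j},\qquad
W_k=N+\sum_{i\geqslant-1-k}K[D]\Gamma_i.
\]
The submodules $W_k$, $k\in\mathbb Z$, are finitely generated and increase with~$k$. For $k\geqslant0$, $W_k$ contains $G_0,\dots,G_k$.

\begin{lemma}\label{LemTriang}
Let $PX=QC$, where $P,Q\in K[D]$, $P\ne0$ and $\ord Q-\ord P\leqslant k$.
Then $[C,X]\in K[D]X+W_k$. If $Q=0$, then $[C,X]\in K[D]X$.
\end{lemma}

\begin{proof}
Applying~$\delta$ gives $P\circ\delta X=Q\circ\Gamma+\Xi$.
Here $\Xi$ is a differential operator with coefficients in $K[D]X+N$, and in $K[D]X$ if $Q=0$.
Thus $\delta X=P^{-1}Q\circ\Gamma+P^{-1}\circ\Xi$.
The coefficient of~$D^{-1}$ on the left is $-[C,X]$.
On the right, only the $\Gamma_i$ with $i\geqslant-1-k$ contribute to it.
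\end{proof}

\begin{proposition}\label{PropLax}
An irreducible ZCR is a Lax pair if and only if the $C_j$ are linearly independent over~$K$.
For a Lax pair, $\g_\KK$ has no nonzero torsion elements.
For any other irreducible ZCR, $N$ is a Lie algebra isomorphic to~$\g_K$.
\end{proposition}

\begin{proof}
If the ZCR is gauge equivalent to one over~$K$, then $\dim_KN\leqslant\dim\g$ by Lemma~\ref{LemCov}, so the $C_j$ are dependent.
If they are dependent, $C$ is a nonzero torsion element.

Now let $X\ne0$ be any torsion element.
By Lemma~\ref{LemTriang} the finite-dimensional $K$-space $U=K[D]X$ is invariant under $\ad C$, and hence under all $\ad C_j$.
Its $\KK$-span is a nonzero ideal, i.e., all of~$\g_\KK$.
Therefore $\ad$ embeds $N$ into $\End_KU$, and $C$ is a torsion element.
Taking $X=C$, we see that $N$ is a finite-dimensional Lie algebra over~$K$.
Each of its nonzero ideals spans~$\g_\KK$, so no two of them, equal or not, commute.
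Thus $N$ is simple.
As $K$ is algebraically closed, $N\otimes_K\KK\to\g_\KK$ is an isomorphism and $N\simeq\g_K$.
Since $N$ is invariant under $\nabla$ and~$\nabla_t$,
the resulting automorphism of~$\g_\KK$ transforms the ZCR into one over~$K$.
\end{proof}

\begin{note}
The last gauge transformation is built from finitely many~$C_j$ and finitely many elements of~$K$.
If $A$ and~$B$ are analytic in~$\lambda$, it is analytic near a generic point.
So for analytic families our notion of nonremovability is the usual local one.
\end{note}

In the rest of this section we assume that the $C_j$ are linearly independent over~$K$. Let
\[
S=\{X\in\g_\KK\mid PX\in N\ \text{for some nonzero}\ P\in K[D]\}.
\]
The existence of common left multiples shows that $S$ is a submodule, that $\g_\KK/S$ has no torsion,
and that any two elements of~$S$ are dependent over $K[D]$.
For $X\in S$ with $PX=QC$ we put
\[
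R_X=P^{-1}Q,\qquad \ord X=\ord R_X.
\]
The map $X\mapsto R_X$ is well defined and $K[D]$-linear. Its kernel consists of the torsion elements, which have order~$-\infty$.
Applying $\nabla_t$ to $PX=QC$ shows that $\nabla_tS\subset S$ and $R_{\nabla_tX}=D_t(R_X)-R_XL^\dag$. Hence
\begin{equation}\label{EqOrdT}
\ord\nabla_tX\leqslant\ord X+n,\qquad \ord\bigl(\nabla_tX+(-1)^na\nabla^nX\bigr)\leqslant\ord X+n-1.
\end{equation}

\begin{lemma}\label{LemGamma}
All $\Gamma_i$ belong to~$S$, and $\ord\Gamma_i\leqslant n-i$. For $k\geqslant0$,
\begin{equation}\label{EqStep}
W_{k+1}\subset W_k+\nabla_tW_{k+2-n}+KG_{k+1}.
\end{equation}
\end{lemma}

\begin{proof}
Applying $\delta$ to~\eqref{EqCosym}, we obtain
\[
\nabla_t\Gamma+\Gamma\circ L+L^\dag\circ\Gamma+\Phi=0,\qquad \Phi=\sum_{j=0}^n(-D)^j\circ C\circ(F_{u_j})_*.
\]
The coefficient $\Phi_i$ of~$D^i$ in~$\Phi$ lies in~$N$ and has order at most $2n-i$. Further,
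\[
\Gamma_iD^i\circ L+L^\dag\circ\Gamma_iD^i=\sum_{j\geqslant0}(P_{ij}\Gamma_i)D^{i+n-j},\qquad
P_{ij}\in K[D],\quad\ord P_{ij}\leqslant j,
\]
where $P_{i0}=(1+(-1)^n)a$ and $P_{i1}\in(-1)^nnaD+K$.
Let $\varepsilon=0$ for even~$n$ and $\varepsilon=1$ for odd~$n$.
The coefficient of $D^{i+n-\varepsilon}$ in the equation gives
\begin{equation}\label{EqRecursion}
-P_{i\varepsilon}\Gamma_i=\sum_{j>i}P_{j,j-i+\varepsilon}\Gamma_j+\nabla_t\Gamma_{i+n-\varepsilon}+\Phi_{i+n-\varepsilon}.
\end{equation}
The operator $P_{i\varepsilon}$ has order exactly~$\varepsilon$, and $n-\varepsilon>0$.
Since $\Gamma_i=0$ for large~$i$, we can use descending induction.
By the induction hypothesis the right-hand side of~\eqref{EqRecursion} lies in~$S$ and has order at most $n-i+\varepsilon$.
This proves the first assertion.

The set $W_k+\nabla_tW_{k+2-n}$ is a submodule because $W_{k+2-n}\subset W_k$.
For $i=-2-k$ it contains the right-hand side of~\eqref{EqRecursion}.
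As $\varepsilon\leqslant1$, its sum with $KG_{k+1}$ is again a submodule, and~\eqref{EqStep} follows.
\end{proof}

Let $\mathcal A\subset\End_\KK\g_\KK$ be the unital $K$-algebra generated by the $\ad C_j$.
Then $\mathfrak L=\mathcal AN$ is the Lie algebra over~$K$ generated by the~$C_j$.
It is invariant under $\nabla$ and~$\nabla_t$, and $\mathcal A$ is invariant under commutation with these operators.
By Lemmas~\ref{LemTriang} and~\ref{LemGamma}, $S$ is invariant under $\ad C$ and hence under~$\mathcal A$.
We arrive at the following statement.

\begin{corollary}\label{CorRank}
$\mathfrak L\subset S$. In particular, any two elements of~$\mathfrak L$ are dependent over $K[D]$.
\end{corollary}

\section{An isoperimetric estimate}\label{SecIso}

From now on, up to Section~\ref{SecUnique}, we consider a Lax pair.
We are going to construct arbitrarily large finite-dimensional subspaces that are almost invariant under~$\mathcal A$.

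Put $c=n+1$. By Lemma~\ref{LemGamma}, $\ord G_j\leqslant j+c$. Therefore $\ord[C,X]\leqslant\ord X+c$ for $X\in N$.

Let $W$ be a submodule with $N\subset W\subset S$ and $\dim_KW/N<\infty$. Each~$W_k$ is of this kind.
Separating the differential part of~$R_X$ gives $W=N\oplus W^-$, where $W^-=\{Y\in W\mid\ord Y<0\}$.
Since $W^-$ is finite-dimensional, there is a least integer $\omega(W)\geqslant c$
such that $\ord[C,Y]\leqslant\omega(W)$ for all $Y\in W^-$.
Clearly $\omega(W+W')=\max(\omega(W),\omega(W'))$.
The Leibniz rule gives
\begin{equation}\label{EqLeibniz}
[C_j,X]=\sum_{i=0}^j(-1)^i\binom ji\nabla^{j-i}[C,\nabla^iX].
\end{equation}
Splitting $\nabla^iX$ according to $W=N\oplus W^-$, we get
\begin{equation}\label{EqBound}
\ord[C_j,X]\leqslant j+\max\bigl(\omega(W),\ord X+c\bigr),\qquad X\in W.
\end{equation}

\begin{lemma}\label{LemOmega}
There is a number $b\geqslant c$ such that $\omega(W_k)\leqslant k+b$ for all $k\geqslant0$.
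\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{EqOmegaT}
\omega(W+\nabla_tW)\leqslant\omega(W)+n-1.
\end{equation}
Write $\omega=\omega(W)$.
The module $W+\nabla_tW$ is spanned by~$W$ and the elements $\nabla_tY$ with $Y\in W^-$.
The $N$-component of $\nabla_tY$ has order at most $n-1$, so its bracket with~$C$ has order at most $\omega+n-1$.
It remains to estimate
\[
[C,\nabla_tY]=\nabla_t[C,Y]+[L^\dag C,Y].
\]
For $X=Y$ the terms of~\eqref{EqLeibniz} with $i\geqslant1$ have order at most $j-i+\max(\omega,i-1+c)\leqslant j-1+\omega$.
Hence, up to terms of order at most $\omega+n-1$, the above expression equals $(\nabla_t+(-1)^na\nabla^n)[C,Y]$.
Now~\eqref{EqOrdT} gives~\eqref{EqOmegaT}.

Take $b=\omega(W_1)+2c$. Then $\omega(W_k)\leqslant k+b$ for $2-n\leqslant k\leqslant0$.
Suppose that this inequality holds up to some $k\geqslant0$. By~\eqref{EqOmegaT},
\[
\omega(W_k+\nabla_tW_{k+2-n})\leqslant k+1+b.
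\]
In view of~\eqref{EqStep}, only $G_{k+1}$ is left to consider.
The bracket of~$C$ with its $N$-component has order at most $k+1+2c$.
From $\nabla G_k=[C_1,C_k]+G_{k+1}$ and the Jacobi identity we obtain
\[
[C,G_{k+1}]=[C,\nabla G_k]-[C_1,G_k]+[C_k,G_1].
\]
Apply~\eqref{EqBound} with $W=W_k$ to the first two terms and with $W=W_1$ to the third.
Their orders are at most
\[
\max(k+b,\,k+1+2c),\quad 1+\max(k+b,\,k+2c),\quad k+\max(\omega(W_1),\,1+2c).
\]
None of these numbers exceeds $k+1+b$. Thus $\omega(W_{k+1})\leqslant k+1+b$.
\end{proof}

\begin{proposition}\label{PropFolner}
The $K$-spaces $M_k=\{X\in W_k\mid\ord X\leqslant k\}$, $k\geqslant0$, satisfy $k<\dim M_k<\infty$.
For each $T\in\mathcal A$ the dimension of $(M_k+TM_k)/M_k$ is bounded independently of~$k$.
\end{proposition}

\begin{proof}
The space $M_k$ is the direct sum of~$W_k^-$ and the span of $C_0,\dots,C_k$.
By Lemma~\ref{LemTriang}, $\ad C$ maps $M_k$ into~$W_k$.
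By~\eqref{EqBound} and Lemma~\ref{LemOmega}, both $\ad C$ and~$\nabla$ therefore map $M_k$ into $\{X\in W_k\mid\ord X\leqslant k+b\}$.
In the latter space $M_k$ is defined by the vanishing of $b$ coefficients of~$R_X$, so its codimension is at most~$b$.

The $K$-linear operators with the asserted property form a $K$-algebra, and we have just seen that it contains $\ad C$.
This algebra is closed under commutation with~$\nabla$,
since for a finite-dimensional space~$U$ the span of $\nabla U$ has dimension at most $2\dim U$.
Hence it contains~$\mathcal A$.
\end{proof}

Such subspaces cannot exist in the presence of two independent commuting variables.
This is the simplest case of the isoperimetric inequality for algebras~\cite{DA,Gromov}, and we include the proof.

\begin{lemma}\label{LemIso}
Let $f_1$ and $f_2$ be algebraically independent over~$K$, and let $U$ be a finite-dimensional $K$-subspace
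of a vector space over $K(f_1,f_2)$.
If $\dim(U+f_iU)/U\leqslant b_i$ for $i=1,2$, then $\dim U\leqslant b_1b_2$.
\end{lemma}

\begin{proof}
Choose a basis $e_1,\dots,e_m$ of the $K(f_1,f_2)$-span of~$U$ in which the elements of~$U$ have polynomial coordinates.
Order the monomials $f_1^if_2^je_k$ lexicographically.
The set~$I$ of leading monomials of elements of~$U$ has $\dim U$ elements,
and the corresponding set for $U+f_1U$ contains $I\cup f_1I$.
Each row $\{f_1^if_2^je_k\mid i\geqslant0\}$ that meets~$I$ contains an element of $f_1I\setminus I$.
So $I$ meets at most $b_1$ rows and, likewise, at most $b_2$ columns.
A row and a column have at most one common element.
\end{proof}

\section{The field of gauge invariants}\label{SecField}

Let $d=\dim\g$. By irreducibility $C_0,\dots,C_{d-1}$ is a basis of~$\g_\KK$, the \emph{cyclic basis} of~\cite{Sak1}. Write
\[
C_d=p_0C_0+\dots+p_{d-1}C_{d-1}.
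\]
The $p_i$ and the structure constants of the cyclic basis will be called the \emph{gauge invariants} of the pair. Put
\[
\mathcal O=\{f\in\KK\mid f\cdot{\rm id}\in\mathcal A\},
\]
and let $Z\subset\KK$ be the field of fractions of~$\mathcal O$.
Both are invariant under $D$ and~$D_t$, and $\mathcal O\mathfrak L=\mathfrak L$.
The Killing form is denoted by~$\kappa$.
It satisfies $D\kappa(X,Y)=\kappa(\nabla X,Y)+\kappa(X,\nabla Y)$ and the analogous identity for~$D_t$.

We use Posner's theorem in Rowen's form~\cite[Section~1.7]{Rowen}:
\emph{if a prime unital algebra over a field satisfies a polynomial identity,
then its localization at the nonzero central elements is a finite-dimensional central simple algebra
over the field of fractions of its centre.}

\begin{proposition}\label{PropField}
The $Z$-span~$V$ of the cyclic basis is a Lie algebra that contains~$\mathfrak L$ and is invariant under $\nabla$ and~$\nabla_t$.
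The field~$Z$ is generated over~$K$ by the gauge invariants and their $D$-derivatives.
It is a finitely generated extension of~$K$ of transcendence degree one.
\end{proposition}

\begin{proof}
The adjoint representation of~$\g$ is absolutely irreducible, so $\mathcal A$ spans $\End_\KK\g_\KK$ over~$\KK$.
Hence $\mathcal A$ is prime and has centre~$\mathcal O$. It satisfies the identities of $d\times d$ matrices.
By Posner's theorem $Z\mathcal A$ is central simple over~$Z$.
The surjection $Z\mathcal A\otimes_Z\KK\to\End_\KK\g_\KK$ is then an isomorphism, and the traces of elements of~$\mathcal A$ lie in~$Z$.
In particular $\kappa(\mathfrak L,\mathfrak L)\subset Z$.
Since $\kappa$ is nondegenerate, $\mathfrak L\subset V$ and $V=Z\mathfrak L$. This proves the first assertion.

It follows that the gauge invariants lie in~$Z$.
Conversely, the field generated by them and their derivatives contains
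the matrix entries of all elements of~$\mathcal A$ in the cyclic basis, and so it contains~$\mathcal O$.

By Proposition~\ref{PropFolner} and Lemma~\ref{LemIso}, no two elements of~$\mathcal O$ are algebraically independent over~$K$.
Also $Z\ne K$, since $N\subset V$ is infinite-dimensional over~$K$.
So the transcendence degree is one.
For $y\in Z\setminus K$ the element $Dy$ is algebraic over $K(y)$, and differentiation of its minimal equation gives $D^2y\in K(y,Dy)$.
Thus the gauge invariants and their first derivatives generate~$Z$.
\end{proof}

Consider a place of~$Z$ over~$K$ with a local parameter~$\tau$, and let $\deg f$ be the order of the pole of~$f$ there, so that $\deg\tau=-1$.
The completion of~$Z$ is $K((\tau))$.
A derivation~$\p$ of~$Z$ that preserves~$K$ extends continuously to the completion,
as the sum of its action on coefficients and $(\p\tau)\,d/d\tau$.
Indeed, this sum agrees with~$\p$ on $K(\tau)$ and hence on the algebraic extension~$Z$. Put
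\[
\eta=\max(0,1+\deg D\tau),\qquad s=\max_{0\leqslant i<d}\frac{\deg p_i}{d-i}.
\]
Then $\deg Df\leqslant\deg f+\eta$.
We call the place a \emph{pole} if some element of~$\mathcal O$ has positive degree there.
Poles exist because $\mathcal O\ne K$.

\begin{lemma}\label{LemSlope}
At every pole $\eta=0$. If $s>0$, then $s=1/r$ for an integer $r\leqslant d$, and $\deg p_i=(d-i)s$ holds only for $i=d-r$.
\end{lemma}

\begin{proof}
Let $m=\max(s,\eta)$. If $m=0$, there is nothing to prove, so let $m>0$. Filter~$V$ by
\[
\deg\sum_{i<d}f_iC_i=\max_i(\deg f_i+im).
\]
The graded space $\gr V$ is a free module of rank~$d$ over $K[\tau,\tau^{-1}]$.
The operator~$\nabla$ raises degrees by at most~$m$ and induces a $K$-linear operator~$\bar\nabla$ of degree~$m$ on $\gr V$.
The degrees of the nonzero elements of~$\mathcal O$ form a semigroup that generates the group~$\mathbb Z$ and has a positive element.
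Hence they include all large integers.
So each homogeneous element of $\gr V$ of large degree is the leading part of an element of~$\mathfrak L$.

Let $\mathcal G$ be a graded $\bar\nabla$-invariant $K[\tau,\tau^{-1}]$-submodule of rank~$r$
on which $\bar\nabla$ is injective in large degrees. We claim that
\begin{equation}\label{EqRm}
rm\leqslant1.
\end{equation}
The components of~$\mathcal G$ with degrees in a half-open interval of length one have total dimension~$r$.
If $rm>1$, there are thus arbitrarily distant half-open intervals of length~$m$ for which the total dimension is at least two.
Choose two independent homogeneous elements of~$\mathcal G$ with degrees in such an interval, and lift them to $X_1,X_2\in\mathfrak L$.
For nonzero $P_i\in K[D]$ the element $P_iX_i$ has degree $\deg X_i+m\ord P_i$.
The two degrees agree only if $\ord P_1=\ord P_2$ and $\deg X_1=\deg X_2$.
In that case the leading parts are independent, by the injectivity of~$\bar\nabla$.
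So $X_1$ and~$X_2$ are independent over $K[D]$, contrary to Corollary~\ref{CorRank}.

Suppose that $s\leqslant\eta$. Then $m=\eta\geqslant1$, and the leading term of $D\tau$ is $\beta\tau^{1-\eta}$ with $\beta\in K$, $\beta\ne0$.
Use the basis $\tau^{i\eta-k}C_i$ in the component of degree~$k$.
The matrix of~$\bar\nabla$ on this component is the sum of $-k\beta\cdot{\rm id}$ and a matrix independent of~$k$.
It is invertible for large~$k$.
Now~\eqref{EqRm} with $\mathcal G=\gr V$ gives $d\eta\leqslant1$, which is absurd.

Hence $m=s>\eta$, and $\bar\nabla$ is linear over $K[\tau,\tau^{-1}]$.
Its characteristic polynomial is $y^d-\sum_i\bar p_iy^i$,
where $\bar p_i$ is the leading term of~$p_i$ if $\deg p_i=(d-i)s$ and is zero otherwise.
Let $d-r$ be the least index with $\bar p_{d-r}\ne0$.
The image~$\mathcal G$ of~$\bar\nabla^d$ has rank~$r$, and $\bar\nabla$ is injective on it. So $rs\leqslant1$.
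But $rs=\deg p_{d-r}$ is a positive integer.
Therefore $s=1/r$, and the integer $\eta<s$ is zero.
For $d-r<i<d$ the number $(d-i)s$ is not an integer, so $\bar p_i=0$.
\end{proof}

\begin{lemma}\label{LemConst}
A finite-dimensional $K$-subspace $U\subset K_\lambda$ invariant under~$D$ (resp.\ under $D$ and~$D_t$)
has a basis annihilated by~$D$ (resp.\ by $D$ and~$D_t$).
\end{lemma}

\begin{proof}
Choose monomials in~$\lambda$ whose coefficients form a basis of the dual space of~$U$, and let $f_i$ be the dual basis of~$U$.
The elements $Df_i$ (resp.\ also $D_tf_i$) lie in~$U$ and have zero coefficients at these monomials. Hence they vanish.
\end{proof}

\begin{lemma}\label{LemIrreg}
The field~$Z$ is invariant under all~$\p_k$.
At every pole $s>0$, and the completion has a local parameter annihilated by $D$ and all~$\p_k$.
\end{lemma}

\begin{proof}
Let $f\in\mathcal O$.
The elements $D^jf\in\mathcal O$ are regular outside the poles, and $\deg D^jf\leqslant\deg f$ at each pole by Lemma~\ref{LemSlope}.
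Functions whose polar divisors are bounded by a fixed divisor form a finite-dimensional space, so $K[D]f$ is finite-dimensional.
By Lemma~\ref{LemConst}, $\mathcal O$ is spanned over~$K$ by elements annihilated by~$D$.
These are annihilated by all~$\p_k$, which gives the first assertion.

At a given pole one such element~$f$ has degree $q>0$.
A root $\tau=f^{-1/q}$ in the completion is a local parameter of the required kind,
and $D$ and the $\p_k$ act on $K((\tau))$ coefficientwise.
If $s\leqslant0$, the matrix of~$\nabla$ in the cyclic basis has entries in $K[[\tau]]$.
By Lemma~\ref{LemCov} the same is true for $\ad C$, then for all $\ad C_j$, and so for all elements of~$\mathcal A$.
This contradicts $\deg f>0$.
\end{proof}

\section{The spectral curve}\label{SecCurve}

Fix a pole and a local parameter~$\tau$ as in Lemma~\ref{LemIrreg}. Let $s=1/r$, and put
\[
z=\tau^{-1/r},\qquad \hat Z=K((z^{-1})),\qquad \hat V=V\otimes_Z\hat Z.
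\]
The operators $\nabla$ and~$\nabla_t$ extend to commuting derivations of the simple Lie algebra~$\hat V$.
In the basis $z^{-i}C_i$ we have $\nabla=D+z(J+O(z^{-1}))$.
By Lemma~\ref{LemSlope} the characteristic polynomial of~$J$ is $y^{d-r}(y^r-w^r)$ for some nonzero $w\in K$.

We apply the classical formal splitting~\cite{DS,Wasow}.
First make $J$ block diagonal over~$K$ according to its distinct eigenvalues.
A change of basis $1+gz^{-k}$, $k\geqslant1$, adds $[J,g]$ to the coefficient of~$z^{1-k}$ and leaves the higher coefficients unchanged.
So the off-diagonal blocks can be removed successively. With $\mu_r\subset\CC$ denoting the group of $r$-th roots of unity, we obtain
\[
\hat V=V_0\oplus\bigoplus_{\zeta\in\mu_r}V_\zeta,\qquad \dim V_\zeta=1\quad\text{for}\quad\zeta\in\mu_r.
\]
Each summand is $\nabla$-invariant.
On~$V_\zeta$, including $\zeta=0$, the coefficient of~$z$ in~$\nabla$ has the single eigenvalue~$\zeta w$.
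Let $\Pi_\zeta$ be the projection onto~$V_\zeta$.

\begin{lemma}\label{LemRoots}
The spaces $V_\zeta$ are $\nabla_t$-invariant.
The space $V_0$ is a Cartan subalgebra, and the other $V_\zeta$ are its root spaces.
Either $\g=\mathfrak{sl}_2$ and $r=2$, or $\g=\mathfrak{sl}_3$ and $r=6$.
The derivation~$D_t$ does not raise degrees in~$\hat Z$.
\end{lemma}

\begin{proof}
Consider two spaces with operators $D+z(J'+O(z^{-1}))$ and $D+z(J''+O(z^{-1}))$.
The leading coefficient of a $\hat Z$-linear map intertwining these operators intertwines $J'$ and~$J''$.
So the map is zero if $J'$ and~$J''$ have no common eigenvalue.
We apply this to the maps $\Pi_{\zeta'}\nabla_t\Pi_\zeta$ with $\zeta'\ne\zeta$, which are linear, and to the components of the bracket.
The result is
\[
\nabla_tV_\zeta\subset V_\zeta,\qquad [V_\zeta,V_{\zeta'}]\subset V_{\zeta+\zeta'},
\]
where $V_\xi=0$ for $\xi\notin\mu_r\cup\{0\}$.
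Multiplication by~$\zeta$ on each~$V_\zeta$ is therefore a derivation of~$\hat V$. It equals $\ad H$ for some $H\in\hat V$.
Since it commutes with $\nabla$ and~$\nabla_t$, we have $\nabla H=\nabla_tH=0$.

The algebra $[V_0,V_0]$ acts trivially on the lines~$V_\zeta$. It is thus a proper ideal of~$\hat V$ and vanishes.
So the centralizer~$V_0$ of the semisimple element~$H$ is abelian, i.e., it is a Cartan subalgebra.
The lines~$V_\zeta$ are the root spaces, and $\alpha\mapsto\alpha(H)$ is a bijection of the root system onto~$\mu_r$.
If roots $\alpha$ and~$\alpha'$ are neither orthogonal nor proportional, one of $\alpha\pm\alpha'$ is a root.
Then $|\alpha(H)\pm\alpha'(H)|=1$ for that sign, which forces $\alpha'(H)/\alpha(H)\in\mu_6$.
For proportional roots this ratio is~$\pm1$.
The root system is irreducible, so all ratios lie in~$\mu_6$ and $r\leqslant6$.
The only irreducible root systems with at most six roots are $A_1$ and~$A_2$.

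Finally, put $\gamma=\kappa(H,C)$.
Since $D^j\gamma=\kappa(H,C_j)$, we have $\gamma\ne0$, and~\eqref{EqCosym} gives $D_t\gamma=-L^\dag\gamma$.
As $r$ is even, the substitution $z\mapsto-z$ acts on~$\hat V$, fixes~$V$ and commutes with~$\nabla$.
By the observation at the beginning of the proof it maps $V_\zeta$ to~$V_{-\zeta}$, and hence $H$ to~$-H$.
So $\gamma$ is an odd series in~$z$, and its degree in~$z$ is nonzero.
Neither $L^\dag$ nor the coefficientwise part of~$D_t$ raises degrees.
Consequently the degree of $(D_tz)\,d\gamma/dz$ is at most that of~$\gamma$, i.e., $D_tz=O(z)$.
\end{proof}

\begin{theorem}\label{ThCurve}
The constants of~$Z$ form the function field $\CC(\Sigma)$ of a smooth complex projective curve, and $Z=K(\Sigma)$.
For any $\nu\in\CC(\Sigma)\setminus\CC$, the Lax pair is gauge equivalent to one whose entries are algebraic over $K(\nu)$.
\end{theorem}

\begin{proof}
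By Lemmas~\ref{LemSlope} and~\ref{LemRoots}, neither $D$ nor~$D_t$ raises degrees at any pole.
As in Lemma~\ref{LemIrreg}, the $K$-span of all $D^iD_t^jf$ is finite-dimensional for each $f\in\mathcal O$.
By Lemma~\ref{LemConst}, $\mathcal O$ is spanned over~$K$ by its subring~$\mathcal O_0$ of constants.

Comparison of coefficients shows that $K$ and the field of constants of~$K_\lambda$ are linearly disjoint over~$\CC$.
Hence the field of fractions~$Z_0$ of~$\mathcal O_0$ is the whole field of constants of~$Z$,
and $[Z_0:\CC(\nu)]\leqslant[Z:K(\nu)]<\infty$ for $\nu\in Z_0\setminus\CC$.
So $Z_0=\CC(\Sigma)$ for a curve~$\Sigma$, and $Z=K(\Sigma)$.

Over the algebraic closure of~$Z$ the algebra~$V$ becomes isomorphic to~$\g$.
Such an isomorphism is the required gauge transformation, because $V$ is invariant under $\nabla$ and~$\nabla_t$.
\end{proof}

The chosen pole restricts to a nontrivial valuation of $\CC(\Sigma)$, i.e., to a point $\infty\in\Sigma$.
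Since $Z=K(\Sigma)$, a local parameter of~$\Sigma$ at~$\infty$ is a local parameter of the pole.
From now on we take it as~$\tau$. Then $z$ is a constant, and all derivations act on~$\hat Z$ coefficientwise.

For $\zeta\in\mu_r$ the element $C^\zeta=\Pi_\zeta C$ is nonzero, since the $C_j$ span~$\hat V$.
Define $\rho_\zeta,\sigma_\zeta\in\hat Z$ by $\nabla C^\zeta=-\rho_\zeta C^\zeta$ and $\nabla_tC^\zeta=-\sigma_\zeta C^\zeta$.
From $[\nabla,\nabla_t]=0$ and~\eqref{EqCosym} we get
\begin{equation}\label{EqRhoSigma}
D_t\rho_\zeta=D\sigma_\zeta,\qquad \rho_\zeta=-\zeta wz+O(1),\qquad \sigma_\zeta=a(-\zeta wz)^n+O(z^{n-1}).
\end{equation}

\begin{theorem}\label{ThType}
Either $\g=\mathfrak{sl}_2$ and $n$ is odd, or $\g=\mathfrak{sl}_3$ and $n\equiv\pm1\bmod6$.
\end{theorem}

\begin{proof}
The algebra was determined in Lemma~\ref{LemRoots}.
The series $f=\kappa(C^1,C^{-1})$ is nonzero, and $\sigma_1+\sigma_{-1}=-D_tf/f=O(1)$.
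By~\eqref{EqRhoSigma}, $1+(-1)^n=0$.

If $\g=\mathfrak{sl}_3$, there are $\zeta,\zeta'\in\mu_6$ such that $\zeta+\zeta'\in\mu_6$ and
$[C^\zeta,C^{\zeta'}]=fC^{\zeta+\zeta'}$ with $f\ne0$.
Then $\sigma_\zeta+\sigma_{\zeta'}-\sigma_{\zeta+\zeta'}=O(1)$, and so $\zeta^n+\zeta'^n=(\zeta+\zeta')^n$.
The ratios of $\zeta$ and~$\zeta'$ to $\zeta+\zeta'$ have modulus one and sum one, so they equal $e^{\pm\pi i/3}$.
Thus $2\cos(\pi n/3)=1$.
\end{proof}

\section{Local conservation laws and recursion operators}\label{SecCL}

By~\eqref{EqRhoSigma}, the coefficients of $\rho=\rho_1$ are conserved densities belonging to~$K$.
It has to be shown that they do not degenerate.

\begin{theorem}\label{ThCL}
The characteristics of the conservation laws given by the coefficients of~$\rho$ have unbounded orders.
In particular, the space of local conservation laws of~\eqref{EqEvol} is infinite-dimensional.
\end{theorem}

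\begin{proof}
We compute in the cyclic basis, where $\nabla=D-\mathbf A$.
Let $\varphi$ be the column of~$C^1$. Write $\Pi_1=\varphi\varphi^*$, where $\varphi^*$ is a row and $\varphi^*\varphi=1$.
Then $D\varphi=(\mathbf A-\rho)\varphi$ and $D\varphi^*=-\varphi^*(\mathbf A-\rho)$.
Applying $\p_k$ to the first equation and multiplying by~$\varphi^*$, we obtain
\[
\p_k\rho=\tr(\Pi_1\p_k\mathbf A)-Dh_k-h_{k-1},\qquad h_k=\varphi^*\p_k\varphi.
\]
The coefficient of each power of~$z$ in~$h_k$ vanishes for large~$k$, so the terms with~$h_k$ cancel in $\Eop\rho$.
Since $D\Pi_1=[\mathbf A,\Pi_1]$, we have $D\tr(\Pi_1Y)=\tr(\Pi_1(D-\ad\mathbf A)Y)$ for any matrix~$Y$.
Lemma~\ref{LemCov} now gives
\[
\Eop\rho=\ell(C),\qquad\text{where}\quad\ell(X)=\tr(\Pi_1\ad X).
\]
The linear form~$\ell$ satisfies $D\ell(X)=\ell(\nabla X)$, and it is nonzero because $\ell(H)=1$.

Suppose that the orders of the coefficients of $\Eop\rho$ are bounded.
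Then $\ell(C)$ belongs to the jet field $Z'\subset\hat Z$ of series annihilated by almost all~$\p_k$, and so do all $\ell(C_j)=D^j\ell(C)$.
Since $Z\subset Z'$, the kernel of~$\ell$ in $V\otimes_ZZ'$ is a $\nabla$-invariant hyperplane.
By Lemma~\ref{LemCov} it is invariant under all $\ad C_j$.
It is thus an ideal of codimension one in a simple Lie algebra, which is impossible.
\end{proof}

\begin{theorem}\label{ThRec}
There is an embedding $f\mapsto\mathcal R_f$ of the field $\CC(\Sigma)$ into $K((D^{-1}))$
whose image consists of rational recursion operators of~\eqref{EqEvol}.
The order of~$\mathcal R_f$ is $r$ times the order of the pole of~$f$ at~$\infty$.
In particular, $\mathcal R_{1/\tau}$ has order~$r$.
\end{theorem}

\begin{proof}
For $f\in\mathcal O_0$ we have $fC\in\mathfrak L\subset S$. Write $P(fC)=QC$ and put $\mathcal R_f=(R_{fC})^\dag$.
Multiplying this relation by $f'\in\mathcal O_0$ gives $R_{ff'C}=R_{fC}R_{f'C}$.
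So $f\mapsto\mathcal R_f$ is a homomorphism of the commutative ring~$\mathcal O_0$.
It is injective by Proposition~\ref{PropLax}, and it extends to the field of fractions.

Since $f$ is a constant, $\nabla_t(fC)=-L^\dag(fC)$.
This means that $D_t(R_{fC})-R_{fC}L^\dag=-L^\dag R_{fC}$, and the adjoint of this equation is~\eqref{EqRec}.
Products and inverses of solutions of~\eqref{EqRec} are again solutions.

Finally, applying $\Pi_1$ to $P(fC)=QC$ gives $fPC^1=QC^1$.
By~\eqref{EqRhoSigma}, $PC^1$ and $QC^1$ are multiples of~$C^1$ by series of degrees $\ord P$ and $\ord Q$ in~$z$.
Hence $\ord Q-\ord P$ is the degree of~$f$ in $z=\tau^{-1/r}$.
\end{proof}

\begin{note}
An $r$-th root of $\mathcal R_{1/\tau}$ is a formal symmetry of order one.
If $F$, $A$ and~$B$ do not depend on~$t$ (or on~$x$), then neither do the operators~$\mathcal R_f$,
as is seen by differentiating $P(fC)=QC$.
Therefore the classifications derived from the existence of a formal symmetry, such as those surveyed in~\cite{MS,MSS},
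miss no equation of the class considered that has a Lax pair of this kind.
\end{note}

\section{Uniqueness of Lax pairs}\label{SecUnique}

Consider two Lax pairs of the same equation, with values in $\g'$ and~$\g''$.
The objects attached to them are marked by one and two primes, respectively.

\begin{theorem}\label{ThUnique}
There are an isomorphism $Z'\to Z''$ over~$K$, induced by an isomorphism of the curves $\Sigma'$ and~$\Sigma''$,
and a compatible isomorphism of Lie algebras $V'\to V''$ that intertwines the covariant derivatives.
\end{theorem}

\begin{proof}
Join the two tuples of parameters into one and form the direct sum of the two pairs.
This is a ZCR with values in $\g'\oplus\g''$ and with the characteristic $C=(C',C'')$.
The $C_j$ are independent over~$K$, so $\mathfrak L\subset S$ by Corollary~\ref{CorRank}.

The projection $\mathfrak L\to\mathfrak L'$ is surjective.
Let $X=(0,X'')$ lie in its kernel, and write $PX=QC$ with $P\ne0$.
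The first component gives $QC'=0$, so $Q=0$.
Then $X''\in\mathfrak L''$ is a torsion element, and $X''=0$ by Proposition~\ref{PropLax}.
The same argument applies to the second projection.
We obtain an isomorphism $\mathfrak L'\to\mathfrak L''$ of Lie algebras over~$K$
that maps $C'$ to~$C''$ and commutes with the covariant derivatives.

The algebras $\mathcal A'$ and~$\mathcal A''$ act faithfully on $\mathfrak L'$ and~$\mathfrak L''$, so they are identified as well.
The same holds for their centres $\mathcal O'$ and~$\mathcal O''$, together with the action of $D$ and~$D_t$.
Passing to fractions identifies $Z'$ with~$Z''$, their fields of constants with each other,
and $V'=Z'\otimes_{\mathcal O'}\mathfrak L'$ with~$V''$.
\end{proof}

Over the algebraic closure of $Z'\simeq Z''$ this isomorphism shows that $\g'\simeq\g''$ and is a gauge transformation.
The proof of Theorem~\ref{ThMain} is complete.

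\section{General linear coverings and towers of potential systems}\label{SecTowers}

Now let $A$ and~$B$ be arbitrary $m\times m$ matrices that form a ZCR over~$K_\lambda$ with one parameter~$\lambda$.
Let $\mathfrak h$ be the span of the~$C_j$ over the algebraic closure of~$K_\lambda$.
It is invariant under $\nabla$ and~$\nabla_t$, and by Lemma~\ref{LemCov} it is a Lie algebra.

\begin{proposition}\label{PropReduce}
Each simple quotient of~$\mathfrak h$ carries an irreducible ZCR over $K_{\lambda^{1/q}}$ for some~$q$,
whose characteristic is the image of~$C$.
\end{proposition}

\begin{proof}
The radical of~$\mathfrak h$ is the orthogonal complement of $[\mathfrak h,\mathfrak h]$ with respect to the Killing form.
So it is invariant under $\nabla$ and~$\nabla_t$.
The simple ideals of the quotient by the radical coincide with their derived algebras and are invariant too.
Hence the covariant derivatives descend to each simple quotient and define a ZCR there.
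By Puiseux's theorem its finitely many entries lie in some $K_{\lambda^{1/q}}$.
By Lemma~\ref{LemCov} its characteristic is the image of~$C$, which implies irreducibility.
\end{proof}

Thus each simple constituent of a linear covering is, up to gauge, either free of the parameter or the unique Lax pair of the equation.

Suppose in particular that $A=\sum_{k\geqslant1}\lambda^kA_k$ and $B=\sum_{k\geqslant1}\lambda^kB_k$.
The substitution $\Psi=1+\sum_{k\geqslant1}\lambda^kv^k$ turns~\eqref{EqCovering} into the equations
\begin{equation}\label{EqTower}
v^k_x=A_k+\sum_{i=1}^{k-1}A_{k-i}v^i,\qquad v^k_t=B_k+\sum_{i=1}^{k-1}B_{k-i}v^i,\qquad k=1,2,\dots.
\end{equation}
The right-hand sides at level~$k$ define conservation laws of the system formed by~\eqref{EqEvol} and the preceding levels.
So~\eqref{EqTower} is a tower of potential systems as in~\cite{KP}, with the entries of the matrices~$v^k$ as (possibly dependent) potentials.
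We call the tower \emph{solvable} if $\mathfrak h$ is solvable.

\begin{corollary}\label{CorTower}
If equation~\eqref{EqEvol} admits a nonsolvable tower~\eqref{EqTower}, then it has a Lax pair.
In particular, it has local conservation laws of arbitrarily high order and a formal symmetry.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{PropReduce} to a simple quotient of~$\mathfrak h$.
If the resulting ZCR is not a Lax pair, then by Proposition~\ref{PropLax} the image of~$N$ is a simple finite-dimensional Lie algebra over~$K$.
Hence $\ad X$ has the eigenvalue~$1$ for some $X\in N$.
This is impossible, since the entries of~$X$ lie in $\lambda K[[\lambda]]$.
\end{proof}

\begin{note}
No convergence in~$\lambda$ is assumed in Corollary~\ref{CorTower}.
Nonsolvability cannot be dropped, as the tower with $A=\lambda\rho$ and $B=\lambda\sigma$ for a single conservation law shows.
The solvable case, and towers that cannot be written with matrices of a fixed size and bounded order, are not settled here.
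\end{note}

\section{Examples}

Below $e_{ij}$ are the matrix units.

\medskip
\noindent{\bf The Korteweg--de Vries equation.}
For $u_t=u_3+6uu_1$ we have $A=e_{12}+(\lambda-u)e_{21}$, $C=-e_{21}$ and $C_3=4(\lambda-u)C_1-2u_1C$.
So $Z=K(\lambda)$, and $s=1/2$ at $\lambda=\infty$.
The last relation reads $4D(\lambda C)=(D^3+4uD+2u_1)C$.
Theorem~\ref{ThRec} gives the familiar operator $4\mathcal R_\lambda=D^2+4u+2u_1D^{-1}$.
By Theorem~\ref{ThUnique} the equation has no other Lax pair.

\medskip
\noindent{\bf The Sawada--Kotera equation.}
For $u_t=u_5+5uu_3+5u_1u_2+5u^2u_1$ the spectral problem $\psi_{xxx}+u\psi_x=\lambda\psi$ gives
$A=e_{12}+e_{23}+\lambda e_{31}-ue_{32}$.
Starting from $C=-e_{32}$, one finds in~$\mathfrak L$ the elements
\[
e_{22}-e_{33},\quad e_{23},\quad e_{12}+\lambda e_{31},\quad \lambda e_{21}-e_{13},\quad \lambda(2e_{11}-e_{22}-e_{33}).
\]
Together with~$C$ they generate $\mathfrak{sl}_3$ over~$\KK$, and the last one has the adjoint eigenvalue $3\lambda\notin K$.
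So this is a Lax pair, and both cases of Theorem~\ref{ThType} occur.

\medskip
\noindent{\bf The Harry Dym equation.}
The equation $u_t=u^3u_3$ is the compatibility condition of $\psi_{xx}=\lambda u^{-2}\psi$ and $\psi_t=4\lambda u\psi_x-2\lambda u_1\psi$.
In terms of the column with the components $\psi-x\psi_x$ and~$\psi_x$, both matrices vanish at $\lambda=0$, and
\[
A=\frac\lambda{u^2}\begin{pmatrix}-x&-x^2\\1&x\end{pmatrix}.
\]
Here $C_0$, $C_1$ and $C_2$ span $\mathfrak{sl}_2$.
We obtain a nonsolvable tower~\eqref{EqTower} whose first level consists of the potentials of the densities $u^{-2}$, $xu^{-2}$ and $x^2u^{-2}$.

\medskip
\noindent{\bf Equations without Lax pairs.}
Let $u_t=u_3+f(u)u_1$ have a formal symmetry $r_1D+r_0+r_{-1}D^{-1}+\cdots$ with $r_1\ne0$.
The leading coefficients in~\eqref{EqRec} give $Dr_1=Dr_0=0$ and $3Dr_{-1}=r_1Df+D_tr_1$.
The residue $r_{-1}$ is a conserved density~\cite{MSS}, so $\Eop D_t(r_1f)=0$.
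The coefficient of $u_1u_2$ in this expression is $-3r_1f'''$.
By Theorem~\ref{ThMain}, an equation with $f'''\ne0$ therefore has no Lax pair and no nonsolvable tower of matrix potentials.

\begin{thebibliography}{99}
\itemsep=0.ex
\footnotesize

\bibitem{CN}
Calogero F. and Nucci M.C., Lax pairs galore, {\it J. Math. Phys.}, 1991, V.32, 72--74.

\bibitem{DA}
D'Adderio M., On isoperimetric profiles of algebras, {\it J. Algebra}, 2009, V.322, 177--209.

\bibitem{DemS}
Demskoi D.K. and Sokolov V.V., On recursion operators for elliptic models, {\it Nonlinearity}, 2008, V.21, 1253--1264; arXiv:nlin/0607071.

\bibitem{DS}
Drinfeld V.G. and Sokolov V.V., Lie algebras and equations of Korteweg--de Vries type, {\it J. Soviet Math.}, 1985, V.30, 1975--2036.

\bibitem{Gromov}
Gromov M., Entropy and isoperimetry for linear and non-linear group actions, {\it Groups Geom. Dyn.}, 2008, V.2, 499--593.

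\bibitem{GKS}
G\"urses M., Karasu A. and Sokolov V.V., On construction of recursion operators from Lax representation, {\it J. Math. Phys.}, 1999, V.40, 6473--6490.

\bibitem{IM1}
Igonin S. and Manno G., Lie algebras responsible for zero-curvature representations of scalar evolution equations, arXiv:1303.3575.

\bibitem{IM2}
Igonin S. and Manno G., On Lie algebras responsible for integrability of $(1+1)$-dimensional scalar evolution PDEs, arXiv:1810.09280.

\bibitem{KP}
Kunzinger M. and Popovych R.O., Potential conservation laws, {\it J. Math. Phys.}, 2008, V.49, 103506.

\bibitem{LP}
L\"uscher M. and Pohlmeyer K., Scattering of massless lumps and non-local charges in the two-dimensional classical non-linear $\sigma$-model, {\it Nuclear Phys. B}, 1978, V.137, 46--54.

\bibitem{Mar1}
Marvan M., On zero-curvature representations of partial differential equations, {\it Differential Geometry and Its Applications}, Silesian University, Opava, 1993, 103--122.

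\bibitem{Mar2}
Marvan M., Scalar second-order evolution equations possessing an irreducible ${\rm sl}_2$-valued zero-curvature representation, {\it J. Phys. A: Math. Gen.}, 2002, V.35, 9431--9439; arXiv:nlin/0203043.

\bibitem{MS}
Meshkov A.G. and Sokolov V.V., Integrable evolution equations with constant separant, {\it Ufa Math. J.}, 2012, V.4, N~3.

\bibitem{MSS}
Mikhailov A.V., Shabat A.B. and Sokolov V.V., The symmetry approach to classification of integrable equations, {\it What is Integrability?}, Springer, Berlin, 1991, 115--184.

\bibitem{Olver}
Olver P.J., Applications of Lie groups to differential equations, Springer, New York, 1993.

\bibitem{Rowen}
Rowen L.H., Polynomial identities in ring theory, Academic Press, New York, 1980.

\bibitem{Sak1}
Sakovich S.Yu., On zero-curvature representations of evolution equations, {\it J. Phys. A: Math. Gen.}, 1995, V.28, 2861--2869.

\bibitem{Sak2}
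Sakovich S.Yu., Cyclic bases of zero-curvature representations: five illustrations to one concept, {\it Acta Appl. Math.}, 2004, V.83, 69--83; arXiv:nlin/0212019.

\bibitem{SW}
Sanders J.A. and Wang J.P., On the integrability of homogeneous scalar evolution equations, {\it J. Differential Equations}, 1998, V.147, 410--434.

\bibitem{WE}
Wahlquist H.D. and Estabrook F.B., Prolongation structures of nonlinear evolution equations, {\it J. Math. Phys.}, 1975, V.16, 1--7.

\bibitem{Wasow}
Wasow W., Asymptotic expansions for ordinary differential equations, Interscience, New York, 1965.

\end{thebibliography}
\end{document}
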